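\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\pit{{\mathbb P}}
\def\U{{\mathcal U}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\T{{\bf T}}
\def\P{{\mathfrak P}}
\def\locus{\mathop{\rm locus}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\RatCurves{\mathop{\rm RatCurves}\nolimits}

\title{Minimal rational curves and one-parameter subgroups\\ on complete toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth complete complex variety and let $\K$ be an irreducible component of its normalized space of rational curves $\RatCurves^n(X)$, with universal family $\rho:\U\to\K$ and evaluation map $\mu:\U\to X$. One calls $\K$ {\em dominating} when $\mu$ has dense image, and {\em minimal} when, in addition, the general fiber of $\mu$ is complete. Its {\em degree} is the anticanonical degree of its members. The members through a point $x$ are parametrized by $\K_x=\rho(\mu^{-1}(x))$, and their union is written $\locus(\K_x)$. Those which are smooth at $x$ have tangent directions in $\pit(T_xX)$, and we write $\C_x$ for the closure of the set of these directions. For $\K$ minimal and $x$ general, $\C_x$ is the {\em variety of minimal rational tangents}.

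The main result of Fu and Hwang (Corollary 5 \cite{FH}) concerns a minimal component of degree $p+2$ on a complete toric manifold. It says that $\C_x$ is a linear subspace, and that the members through the identity of the torus sweep out a toric subvariety isomorphic to $\pit^{p+1}$ with trivial normal bundle. Their proof starts from the splitting type of $TX$ on a general minimal rational curve, which comes from bend-and-break. It obtains linearity from logarithmic forms, a result on analytic subgroups of commutative algebraic groups and the rigidity of subtori. It then recognizes the projective space by means of Araujo's work \cite{Ara} on linear varieties of minimal rational tangents. The description of minimal components in terms of the fan is deduced afterwards. An expanded version appeared as \cite{CFH}, which we know only through citations, so our comparisons are with \cite{FH}. The later accounts known to us (\cite{ABC}, \cite{BC}, \cite{Hua}) quote the classification without a new proof.

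The purpose of this note is to prove the same result (Corollary \ref{VMRT}) without any of these tools. Take a general member $C$ of $\K$ and let a point $y\in C$ approach a boundary divisor. The translates $y^{-1}\cdot C$ all pass through the identity, so by minimality they have a limit in $\K$. This limit is the closure of the one-parameter subgroup attached to the divisor (Lemma \ref{limit}). Its intersection numbers are read off from two coordinate charts, and they force the fan of $X$ to contain the fan of $\pit^{p+1}$ (Theorem \ref{class}). From deformation theory we need only that a general member of $\K$ misses a given subset of codimension two. The projective bundle structure and the classification of minimal components (Corollary 6 and Theorem 7 \cite{FH}) come out at the same time. In Section 4, which is not needed for the main result, we also recover the linearity theorem for standard curves (Theorem 4 \cite{FH}), and show that it holds for every dominating component.

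Limits of torus translates are familiar as the initial degenerations of tropical geometry (Section 5 \cite{Gub}). Limits of rational curves under a one-parameter subgroup are studied in \cite{IL} on projective toric varieties and in \cite{OS} on manifolds with a $\cit^*$-action. The closest strategy to ours is that of Brion and Fu \cite{BF}, who find the closure of an additive one-parameter subgroup in $\K_x$ by applying Borel's fixed point theorem to the isotropy group of $x$. As they point out (Remark 2.3 \cite{BF}), their hypotheses exclude toric varieties, where that group is trivial. We have not found the argument of Lemma \ref{limit} and Theorem \ref{class} in the literature.

\section{Some standard facts}

Throughout, $X$ is a complete toric manifold of dimension $n$, not necessarily projective. We identify its open orbit with the torus $\T$, whose identity is $e$. Let $N$ be the lattice of one-parameter subgroups $\lambda_v:\cit^*\to\T$, let $\Sigma$ be the fan of $X$ in $N\otimes\qit$, and let $G(\Sigma)$ be the set of primitive generators of its rays. The boundary $X\setminus\T$ is the union of the prime divisors $D_v$, $v\in G(\Sigma)$. We have $-K_X=\sum_vD_v$, and a character $\chi^m$ of $\T$ has divisor $\sum_v\langle m,v\rangle D_v$ (see \cite{Ful} for these facts and the next ones).

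For a subset $S\subset G(\Sigma)$, the open set
$$
X_S=X\setminus\bigcup_{w\notin S}D_w
$$
is the toric variety defined by those cones of $\Sigma$ whose generators all lie in $S$. If $S=\{v_1,\dots,v_r\}$ generates a cone of $\Sigma$, then it extends to a basis $v_1,\dots,v_n$ of $N$. The dual basis gives coordinates $z_1,\dots,z_n$ in which $X_S=\cit^r\times(\cit^*)^{n-r}$, the divisor $D_{v_i}$ is $\{z_i=0\}$ for $i\le r$, and
$$
\lambda_{c_1v_1+\cdots+c_nv_n}(s)=(s^{c_1},\dots,s^{c_n}).
$$
We call this the {\em chart} of $v_1,\dots,v_r$.

\begin{Def}[\cite{Bat}]
A subset $\P\subset G(\Sigma)$ is a {\em primitive collection} if every proper subset of $\P$ generates a cone of $\Sigma$, but $\P$ does not.
\end{Def}

The space $\RatCurves^n(X)$ is obtained from the open subset of $\Hom(\pit^1,X)$ consisting of maps birational onto their image, by normalizing and dividing by ${\rm Aut}(\pit^1)$. The map $\rho$ is a $\pit^1$-bundle, and $\mu$ maps its fiber over $\alpha\in\K$ birationally onto the corresponding curve $C_\alpha$ (II.2.15 \cite{Kol}). For non-projective $X$, these parameter spaces may be read as complex spaces. All members of $\K$ have the same intersection number with a divisor $D$, which we denote by $D\cdot\K$. Since $\T$ is connected, it acts on $\K$ and $\U$, and the maps $\rho$ and $\mu$ are equivariant. In particular, $\K_e$ is compact if $\K$ is minimal.

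A map $f:\pit^1\to X$ is {\em free} if $f^*TX$ is globally generated. In that case $\Hom(\pit^1,X)$ is smooth at $f$ and the evaluation map is smooth along $\pit^1\times\{f\}$ (II.3.5.4 \cite{Kol}). The following consequence is well known (cf.\ II.3.7 \cite{Kol} and Lemma 2.1 \cite{BF}).

\begin{Lem}\label{avoid}
A general member of a dominating component $\K$ meets $\T$, is free, and is disjoint from $Z=\bigcup_{v\ne w}D_v\cap D_w$.
\end{Lem}
\begin{proof}
The members meeting $\T$ form a dense open subset $\K^o\subset\K$. If $f$ normalizes one of them, the vector fields of the torus action generate $f^*TX$ at a general point. Hence $f^*TX$ has no summand of negative degree, and $f$ is free. So $\mu$ is smooth on $\rho^{-1}(\K^o)$, and $\mu^{-1}(Z)$ has codimension at least two there. As the fibers of $\rho$ are curves, $\mu^{-1}(Z)$ does not dominate $\K$.
\end{proof}

\section{Varieties of minimal rational tangents via one-parameter subgroups}

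For $v\in G(\Sigma)$, let $C_v$ be the closure of $\lambda_v(\cit^*)$ in $X$.

\begin{Lem}\label{limit}
If $\K$ is a minimal component and $D_v\cdot\K>0$, then $C_v$ is a member of $\K$.
\end{Lem}
\begin{proof}
Take a member $C$ as in Lemma \ref{avoid}. It meets $D_v$ at a point lying on no other boundary divisor, hence in the chart of $v$. Choose the normalization $f:\pit^1\to C$ so that $f(0)$ is this point. In the chart, the first coordinate of $f$ vanishes at $0$ to some order $m\ge1$, and the others do not vanish. Thus
$$
f(t)=\lambda_v(t^m)\,u(t),
$$
where $u$ is a holomorphic map from a neighborhood of $0$ to $\T$.

For small $\varepsilon\ne0$, the translate $f(\varepsilon)^{-1}\cdot C$ is a member of $\K_e$. Since $\K_e$ is compact, these members converge to some $\alpha\in\K_e$ along a sequence $\varepsilon_j\to0$. Fix $s\in\cit^*$. For large $j$, the $j$-th translate contains the point
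$$
f(\varepsilon_j)^{-1}f(\varepsilon_js)=\lambda_v(s^m)\,u(\varepsilon_j)^{-1}u(\varepsilon_js),
$$
and these points tend to $\lambda_v(s^m)$. As $\rho$ is proper, it follows that $\lambda_v(s^m)\in C_\alpha$. So the irreducible curve $C_\alpha$ contains $\lambda_v(\cit^*)$, and it equals $C_v$.
\end{proof}

\begin{Thm}\label{class}
Let $\K$ be a minimal component. Then $\P=\{v\in G(\Sigma)\mid D_v\cdot\K>0\}$ is a primitive collection with sum zero, and
\begin{equation}\label{numbers}
D_v\cdot\K=1\ \text{ for } v\in\P,\qquad D_v\cdot\K=0\ \text{ for } v\notin\P.
\end{equation}
\end{Thm}
\begin{proof}
A general member meets the affine variety $\T$ but cannot be contained in it. So all the numbers $D_v\cdot\K$ are non-negative, and $\P$ is not empty.

Fix $v\in\P$. As $X$ is smooth and complete, we can write
$$
-v=c_1w_1+\cdots+c_rw_r,
$$
where $w_1,\dots,w_r\in G(\Sigma)$ generate a cone of $\Sigma$ and the $c_i$ are positive integers. This cone contains no line, so $v$ is none of the $w_i$. Since $v$ is primitive, $\lambda_v$ extends to the normalization $\pit^1\to C_v$, which meets the boundary only at $0$ and $\infty$. In the chart of $v$ and in the chart of $w_1,\dots,w_r$ respectively, we have
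$$
\lambda_v(s)=(s,1,\dots,1),\qquad \lambda_v(1/s)=(s^{c_1},\dots,s^{c_r},1,\dots,1).
$$
Therefore $D_v\cdot C_v=1$ and $D_{w_i}\cdot C_v=c_i$, and $C_v$ meets no other boundary divisor. By Lemma \ref{limit}, these are the intersection numbers of $\K$. Hence $D_v\cdot\K=1$, and $\P\setminus\{v\}=\{w_1,\dots,w_r\}$ generates a cone of $\Sigma$.

Both conclusions hold for every element of $\P$. In particular $c_i=D_{w_i}\cdot\K=1$, so the sum of $\P$ is zero. It follows that $\P$ itself generates no cone of $\Sigma$, and so it is a primitive collection.
\end{proof}

It remains to list the curves with the intersection numbers (\ref{numbers}). The product decomposition used for this is known (see Section 2.2 \cite{ABC}, where it is credited to \cite{CFH}).

\begin{Prop}\label{lines}
Let $\P=\{v_1,\dots,v_k\}$ be a primitive collection with sum zero. Then there is a toric isomorphism $X_\P\simeq\pit^{k-1}\times(\cit^*)^{n-k+1}$. Exactly one dominating component $\K_\P$ satisfies {\rm(\ref{numbers})}. It is minimal of degree $k$, and its members meeting $X_\P$ are precisely the lines in the fibers $\pit^{k-1}\times\{y\}$.
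\end{Prop}
\begin{proof}
The vectors $v_1,\dots,v_{k-1}$ are part of a basis of $N$, and $v_k$ is minus their sum. The cones of $X_\P$ are generated by the proper subsets of $\P$. This is the fan of $\pit^{k-1}\times(\cit^*)^{n-k+1}$, and the $D_{v_i}$ cut out the coordinate hyperplanes on each fiber. So a line in a fiber has the intersection numbers (\ref{numbers}).

Conversely, let $C\subset X$ be a complete irreducible curve which has these numbers and meets $X_\P$. For $w\notin\P$ we have $C\not\subset D_w$ and $D_w\cdot C=0$, so $C$ misses $D_w$. Hence $C\subset X_\P$. It lies in a fiber because $(\cit^*)^{n-k+1}$ is affine, and it is a line because $D_{v_1}\cdot C=1$.

Meeting $X_\P$ and having given intersection numbers are open conditions on $\RatCurves^n(X)$. So the space ${\rm Gr}(2,k)\times(\cit^*)^{n-k+1}$ of lines in the fibers is an irreducible open subset of $\RatCurves^n(X)$. Its closure $\K_\P$ is a dominating component, of degree $\sum_vD_v\cdot\K_\P=k$. Any dominating component satisfying (\ref{numbers}) meets this open subset, and hence equals $\K_\P$. Finally, for $x\in X_\P$, the fiber $\mu^{-1}(x)$ is the space $\pit^{k-2}$ of lines through a point of $\pit^{k-1}$. Thus $\K_\P$ is minimal.
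\end{proof}

\begin{Cor}[Corollaries 5 and 6 \cite{FH}]\label{VMRT}
Let $\K$ be a minimal component of degree $p+2$ on a complete toric manifold $X$.

i) For every $x\in\T$, the variety $\C_x\subset\pit(T_xX)$ is a linear subspace of dimension $p$.

ii) The set $\locus(\K_e)$ is a toric subvariety of $X$, namely the closure of a subtorus. It is isomorphic to $\pit^{p+1}$ and its normal bundle is trivial.

iii) Some open subset of $X$ containing $\T$ is a $\pit^{p+1}$-bundle over a smooth variety, and the members of $\K$ which meet it are the lines in the fibers.
\end{Cor}
\begin{proof}
By Theorem \ref{class} and Proposition \ref{lines}, we have $\K=\K_\P$ with $k=p+2$, which gives iii). For $x\in\T$, let $F\simeq\pit^{p+1}$ be the fiber of $X_\P$ through $x$. The members of $\K_x$ are all the lines of $F$ through $x$, so $\C_x=\pit(T_xF)$ and $\locus(\K_x)=F$. The normal bundle of $F$ is trivial, as $F$ is a fiber of a product which is open in $X$. For $x=e$, the fiber $F$ is the closure of the subtorus $(\cit^*)^{p+1}\times\{1\}$.
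\end{proof}

\begin{Cor}[Theorem 7 \cite{FH}]\label{bijection}
The map $\P\mapsto\K_\P$ is a bijection from the primitive collections with $k$ elements and sum zero onto the minimal components of degree $k$.
\end{Cor}
\begin{proof}
It is injective because (\ref{numbers}) recovers $\P$ from $\K_\P$. It is surjective by Theorem \ref{class} and the uniqueness in Proposition \ref{lines}.
\end{proof}

\section{Varieties of tangents of dominating components}

Theorem 4 \cite{FH} asserts that $\C_x$ is also linear for the dominating component formed by the deformations of a {\em standard} curve, that is, one on which $TX$ has splitting type $(2,1,\dots,1,0,\dots,0)$. Such a component need not be minimal. We show that no assumption on the splitting type is required. The proof uses the classical parametrization of a rational curve by its boundary points (\cite{Cox}, \cite{Gue}, Prop.~2 \cite{Pay}), which we derive along the way. We identify $T_eX$ with $N\otimes\cit$.

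\begin{Prop}\label{dominating}
Let $\K$ be a dominating component, and let $V\subset T_eX$ be the span of the $v\in G(\Sigma)$ with $D_v\cdot\K>0$. Then $\C_e=\pit(V)$. Consequently $\C_x$ is a linear subspace for every $x\in\T$.
\end{Prop}
\begin{proof}
Form a list $v_1,\dots,v_k$ in which each $v\in G(\Sigma)$ occurs $D_v\cdot\K$ times. Let $f$ normalize a member of $\K_e$, with $f(\infty)=e$, and write $f^*D_v=\sum_{i:\,v_i=v}[a_i]$ with $a_i\in\cit$. For each character $\chi^m$, the rational function $\chi^m\circ f$ has divisor $\sum_i\langle m,v_i\rangle[a_i]$ and value $1$ at $\infty$. Hence $\sum_iv_i=0$, and $f$ is the map
$$
f_a(t)=\prod_{i=1}^k\lambda_{v_i}(t-a_i)=\prod_{i=1}^k\lambda_{v_i}(1-a_is),\qquad s=1/t.
$$
Its derivative at $s=0$ is $-\sum_ia_iv_i$. This shows that $\C_e\subset\pit(V)$.

Let $A\subset\cit^k$ be the Zariski open set where $a_i\ne a_j$ whenever $v_i\ne v_j$. The formula defines a morphism $\pit^1\times A\to X$. Indeed, the second product is regular near $s=0$. At a point with $t$ finite, the vanishing factors $t-a_i$ all belong to the same vector $v$, so the first product is regular in the chart of $v$.

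By Lemma \ref{avoid} and a translation, some member of $\K$ passes through $e$, is smooth there, is free, and misses $Z$. Its normalization is $f_b$ for some $b\in A$, and the scheme $f_b^{-1}(e)$ is the reduced point $\infty$. By semicontinuity, the same holds for $f_a^{-1}(e)$ when $a$ lies in a Zariski open neighborhood $A'$ of $b$. For such $a$, the map $f_a$ is birational onto a curve smooth at $e$. These curves belong to $\K$, because $A'$ is irreducible and $\Hom(\pit^1,X)$ is smooth at $f_b$. Their tangent vectors $-\sum_ia_iv_i$, $a\in A'$, are dense in $V$. Thus $\C_e=\pit(V)$, and the last assertion follows by translation.
\end{proof}

\end{document}
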